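\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\sff}[1]{\mathsf{#1}}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\hE}{\hat{\mathsf E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\prj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sh}{\mathfrak h}
\newcommand{\h}{\mathsf h}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
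\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ct}{c_{\mathrm{top}}}
\newcommand{\D}{\mathrm D}
\newcommand{\tD}{\widetilde{\mathrm D}}
\newcommand{\RHom}{R\mathcal Hom}
\newcommand{\llb}[1]{\llbracket #1\rrbracket^{\mathrm{1st}}}
\newcommand{\llbb}[1]{\llbracket #1\rrbracket^{\mathrm{2nd}}}

\begin{document}
\title[Virtual cycles of 3-term complexes via a divided difference]
{Virtual cycles of 3-term complexes\\ via a divided difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the comparison, Thom-Porteous, wall-crossing and
duality formulas of Dominguez and Gholampour for the virtual cycles of a
3-term perfect complex. The first two follow from a good choice of resolution.
The last two are cases of one identity, which holds for every 3-term complex
and comes from a divided difference of top Chern classes. We deduce
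wall-crossing and duality for the nested Hilbert schemes of a surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Gholampour and Thomas \cite{GT} studied the virtual cycles of nested Hilbert
schemes of a surface through degeneracy loci of 2-term complexes. The
complexes that occur naturally there have three terms. Dominguez and
Gholampour \cite{DG} attached virtual cycles to any 3-term complex on a
variety. Their main result is a set of four formulas for these cycles
\cite[Theorems 1.1--1.4]{DG}, and its main consequence is wall-crossing and
duality for nested Hilbert schemes \cite[Theorems 1.5, 1.6]{DG}. We reprove
these six theorems. We do not revisit the explicit calculations and the curve
counting in \cite[Sections 5--7]{DG}.

In \cite{DG} the comparison formulas are reduced to a comparison theorem of
\cite{GT} on a resolution of singularities. The Thom-Porteous formula passes
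through an auxiliary deepest degeneracy locus and a determinantal identity.
Wall-crossing and duality are then two separate computations, which use the
preceding results and the binomial identities of \cite[Appendix B]{DG}. None
of these steps is needed here. Our proofs of the four formulas use only
Jouanolou's trick and the basic properties of top Chern and Segre classes.

The main idea is to treat a complex and its dual together, on the fiber
product $Z$ of their virtual resolutions. Let $x$ and $y$ be the two
hyperplane classes. The two sides of the duality formula turn out to be the
integrals of
$$(x+y)^{\ell-1}\tau(x)\qquad\text{and}\qquad (x+y)^{\ell-1}\tau(-y)$$
against one and the same cycle, for a certain polynomial $\tau$. The difference
is divisible by $(x+y)^\ell$, and the hypothesis of the duality theorem forces
$(x+y)^\ell=0$.

We use the definitions of \cite{DG}, including the bundle $T$, but none of its
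results. Several ingredients are borrowed. Lemma \ref{lem:basic}(d) and the
resolution in Section \ref{sec:TP} also appear in \cite[Appendix A]{DG}. The
blow up is Rossi's graph closure (cf.\ \cite{CMMP}, and \cite{HL} for a
related construction). The use of Jouanolou's trick and of Siebert's formula
in this subject is taken from \cite{GT}. For Hilbert schemes of divisors, the
fiber product $Z$ and its relation to canonical divisors are studied in
\cite{DKO}, and go back to Witten's factorization of a holomorphic 2-form
\cite{Wi}. To our knowledge, the argument sketched above and formula
\eqref{eq:main} are new.

\subsection{Formulas for the virtual cycles}
Let $X$ be an irreducible complex quasi-projective variety of dimension $d$,
possibly singular. Let
$$\E\simeq\{E_0\xrightarrow{\sigma_0}E_1\xrightarrow{\sigma_1}E_2\}$$
be a complex of vector bundles in degrees $[0,2]$, of rank $\sff e$, and put
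$\hE:=\E^\vee[-2]$. Write $\h^i=\h^i_\E$ for the rank of the cohomology sheaf
$\sh^i(\E)$. For $r\ge1$, let $\tD_r(\E):=\Gr(\sh^0(\E^\vee),r)$ be the
Grassmannian of rank $r$ quotients, $Q$ its universal quotient, and
$\D_r(\E)\subset X$ its image. The virtual cycles
$$\llb{\E,r}_k\in A_*(\tD_r(\E)),\qquad \llbb{\E,r}\in A_*(\tD_r(\hE))$$
are defined by means of an \emph{$\E$-suitable blow up} $\nu\colon Y\to X$
(cf.\ Definition \ref{def:cycles}). The first one is zero for $k<0$, and we
drop $k$ when $k=0$.

\begin{theorem}[Comparisons]\label{thm:comp}
Let $\F\to\E\to\sff G$ be an exact triangle, where $\F$ is another complex of
vector bundles in degrees $[0,2]$, of rank $\sff f$. Let $G$ denote a vector
bundle.
\begin{enumerate}
\item If $\sff G\simeq G$, there is a closed immersion
$\iota\colon\tD_r(\F)\hookrightarrow\tD_r(\E)$, and
$$\iota_*\llb{\F,r}_k=c_{r(\sff e-\sff f)}(G\otimes Q)\cap\llb{\E,r}_k$$
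for all $k$. Also $\tD_r(\hat\F)\cong\tD_r(\hE)$ and
$\llbb{\F,r}=\llbb{\E,r}$.
\item If $\sff G\simeq G[-1]$ and the sheaf $\sh^2(\E)$ vanishes along
$\D_r(\E)$, then $\tD_r(\F)\cong\tD_r(\E)$ and, with
$n:=r(\sff f-\sff e-\h^2_\F)$,
$$\llb{\E,r}=\sum_{i=0}^n c_{n-i}(G\otimes Q)\cap\llb{\F,r}_i.$$
\item If $\sff G\simeq G[-2]$, then $\tD_r(\F)\cong\tD_r(\E)$ and
$\llb{\F,r}=\llb{\E,r}$.
\item If $\nu$ is suitable for $\E$ and $\hE$, and $T$ is the rank $\h^1$
bundle \eqref{eq:T}, then
$$\llb{\E,r}=\nu_*\big(c_{r\h^1}(T\otimes Q)\cap\llbb{\nu^*\hE,r}\big).$$
\end{enumerate}
\end{theorem}

The hypothesis in part (2) is the one under which the formula is proven in
\cite[Section 3.4]{DG}. It is misprinted in \cite[Theorem 1.1]{DG} (cf.\
Remark \ref{rem:misprint}).

\begin{theorem}[Thom-Porteous]\label{thm:TP}
Let $B$ be a vector bundle of rank $b$, and let
$\iota\colon\tD_r(\E)\hookrightarrow\Gr(B^*,r)$ be induced by a surjection
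$B^*\twoheadrightarrow\sh^0(\E^\vee)$. If $\nu$ is $\E$-suitable, then
$$\iota_*\llb{\E,r}=\nu_*\Big(c_{r(b+\h^2-\sff e)}
\big((B+\sh^2(\nu^*\E)-\E)\otimes Q\big)\cap[\Gr(\nu^*B^*,r)]\Big).$$
\end{theorem}

Now take $r=1$, and let $\hat Q$ be the universal quotient on $\tD_1(\hE)$.
Put
$$Z:=\tD_1(\E)\times_X\tD_1(\hE),\qquad x:=c_1(Q),\quad y:=c_1(\hat Q),
\quad z:=x+y.$$
Let $p$, $\hat p$ and $\rho$ be the projections of $\tD_1(\E)$, $\tD_1(\hE)$
and $Z$ to $X$.

\begin{theorem}[Wall-Crossing and Duality]\label{thm:main}
There is a class $\Gamma\in A_{d+\sff e-1}(Z)$ such that for every $\ell\ge0$
\begin{multline}\label{eq:main}
p_*\llb{\E,1}_{\ell-\h^2}-(-1)^{\sff e}\hat p_*\llb{\hE,1}_{\ell-\h^0}\\
=\delta_{\ell,0}\,c_{1-\sff e}(-\E)\cap[X]+\rho_*\big((-z)^\ell\cap\Gamma\big).
\end{multline}
In particular:
\begin{enumerate}
\item If $\D_1(\E)\cap\D_1(\hE)=\emptyset$, then
$$p_*\llb{\E,1}-(-1)^{\sff e}\hat p_*\llb{\hE,1}=c_{1-\sff e}(-\E)\cap[X].$$
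\item If $\ell>0$ and there is a map
$v\colon\cO^{\oplus\ell}[-2]\to p^*\E\otimes Q$ on $\tD_1(\E)$ with
$\sh^2(\op{Cone}(v))=0$, then
$$p_*\llb{\E,1}_{\ell-\h^2}=(-1)^{\sff e}\hat p_*\llb{\hE,1}_{\ell-\h^0}.$$
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.3]{DG}. Part (2) implies \cite[Theorem 1.4]{DG},
which assumes in addition that $v$ extends to an ambient projective bundle and
that a second such map exists for $\hE$.

\subsection{Nested Hilbert schemes}\label{sec:introhilb}
Let $S$ be a nonsingular complex projective surface of geometric genus $p_g$,
and let $\beta\in H^2(S,\Z)$ be of type $(1,1)$. The nested Hilbert scheme
$M:=S_\beta^{[n_1,n_2]}$ parametrizes inclusions $I_1(-D)\subset I_2$, where
$D$ is an effective divisor of class $\beta$ and $I_i$ is an ideal of colength
$n_i$. Put $\hat M:=S_{K_S-\beta}^{[n_2,n_1]}$ and
$$X:=S^{[n_1]}\times S^{[n_2]}\times\Pic_\beta(S),\qquad
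\E:=\RHom_\pi(\cI_1,\cI_2\otimes\cP_\beta).$$
Here $\cI_1,\cI_2$ are the universal ideals, $\cP_\beta$ is a Poincar\'e
bundle, and $\pi$ is the projection along $S$. Then $M\cong\tD_1(\E)$ and
$\hat M\cong\tD_1(\hE)$. In Section \ref{sec:hilb} we prove the following
statement about the virtual and reduced cycles of \cite{GSY,GT}.

\begin{theorem}\label{thm:hilb}
We have $[M]^{\vir}=\llb{\E,1}_{p_g-\h^2}$. Moreover:
\begin{enumerate}
\item Suppose that $\sh^2(\E)$ vanishes along $\D_1(\E)$, as it does if
$H^2(L)=0$ for all effective $L\in\Pic_\beta(S)$. Then
$[M]^{\red}=\llb{\E,1}$, the classes $\llb{\E,1}_k$ vanish for $k>0$, and
$$p_*[M]^{\red}-(-1)^{\sff e}\hat p_*[\hat M]^{\red}
=c_{1-\sff e}(-\E)\cap[X].$$
\item If $p_g=0$, then (1) applies, and the reduced and virtual cycles agree.
\item If $p_g>0$, then $p_*[M]^{\vir}=(-1)^{\sff e}\hat p_*[\hat M]^{\vir}$.
\end{enumerate}
\end{theorem}

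\subsection{Glossary of notation}
Chow groups have integer coefficients. Pullbacks of complexes and of
$K$-theory classes are derived, and are often suppressed.
\begin{itemize}
\item Blow up: \quad a projective birational morphism of varieties.
\item $M_Y$: \quad the base change of an $X$-scheme $M$ to $Y$. Its projection
to $M$ is again called $\nu$.
\item $\prj(V)=\Gr(V^*,1)$: \quad the bundle of lines in $V$, on which
$Q=\cO(1)$.
\item $\ct(V)$: \quad the top Chern class of a vector bundle.
\item $s_k(V):=c_k(-V)$: \quad the Segre classes of a $K$-theory class. Chern
and Segre classes of negative degree are zero.
\item $s(M,P)$: \quad the Segre class of a closed subscheme $M\subset P$.
\end{itemize}

\section{Localized top Chern classes--recap}

A map $\sigma\colon V\to W$ of vector bundles on a variety induces a section
of $W\otimes Q$ on $\Gr(V^*,r)$, namely the composition $Q^*\to V\to W$. Its
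zero scheme is $\Gr(\op{coker}\sigma^*,r)$. Denote its localized top Chern
class \cite[Section 14.1]{Fu} by
$$\Z_r(V\to W):=0^!_{W\otimes Q}[\Gr(V^*,r)]
\in A_*(\Gr(\op{coker}\sigma^*,r)).$$

\begin{lemma}\label{lem:basic}
Let $G$ be a vector bundle.
\begin{enumerate}[(a)]
\item The class $\Z_r(V\to W)$ pushes forward to
$\ct(W\otimes Q)\cap[\Gr(V^*,r)]$. It is compatible with flat pullback and
with pushforward along blow ups of the base.
\item For any map $V\to G$, the class $\Z_r(V\to W\oplus G)$ pushes forward to
$\ct(G\otimes Q)\cap\Z_r(V\to W)$.
\item If $\sigma$ takes values in a subbundle $W'\subset W$, then
$$\Z_r(V\to W)=\ct\big((W/W')\otimes Q\big)\cap\Z_r(V\to W').$$
\item For the map $\sigma\oplus\op{id}_G$ we have
$\Z_r(V\oplus G\to W\oplus G)=\Z_r(V\to W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \cite[Proposition 14.1]{Fu}, and (c) is the excess intersection
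formula \cite[Theorem 6.3]{Fu}. By functoriality of Gysin maps
\cite[Theorem 6.5]{Fu}, the two components of a section of a direct sum can be
imposed one after the other. Imposing the $W$-component first gives (b). In
(d) impose the $G$-component first. It is a regular section, with zero scheme
$\Gr(V^*,r)\subset\Gr(V^*\oplus G^*,r)$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $V,W$ be vector bundles and $L$ a line bundle on a scheme $N$. Let
$n:=\rk V-\rk W$, and let $q\colon\prj(V)\to N$ be the projection. For $m\ge1$
and $\alpha\in A_*(N)$,
$$q_*\big(c_1(L(1))^{m-1}\,\ct(W(1))\cap q^*\alpha\big)
=s_{m-n}\big((V-W)\otimes L^*\big)\cap\alpha.$$
\end{lemma}
\begin{proof}
Under $\prj(V)=\prj(V\otimes L^*)$, the bundle $L(1)$ becomes $\cO(1)$. So
after tensoring $V$ and $W$ with $L^*$ we may assume that $L$ is trivial. Put
$\xi:=c_1(\cO(1))$. Expand $\ct(W(1))=\sum_jc_j(W)\xi^{\rk W-j}$, and use the
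definition $q_*(\xi^i\cap q^*\alpha)=s_{i+1-\rk V}(V)\cap\alpha$ of the Segre
classes \cite[Section 3.1]{Fu}.
\end{proof}

We also use \emph{Jouanolou's trick}: there is an affine bundle $X'\to X$
whose total space is an affine variety \cite[Lemme 1.5]{Jo}. Pullback along an
affine bundle is an isomorphism on Chow groups \cite[Corollary 2.5.7]{Kr}. By
Lemma \ref{lem:basic}(a), the identities below can therefore be checked with
$X$ affine. Vector bundles on $X$ are then projective, so maps in the derived
category between complexes of vector bundles are represented by chain maps.

\section{Virtual cycles of 3-term complexes}

\subsection{Suitable blow ups}\label{sec:def}
For a blow up $\nu\colon Y\to X$, put $K:=\ker(\nu^*\sigma_1)$,
$J:=\nu^*E_1/K$ and $\cH:=\sh^2(\nu^*\E)$, so that
$$0\to J\to\nu^*E_2\to\cH\to0$$
is exact. The blow up is \emph{$\E$-suitable} if $\cH$ has homological
dimension at most $1$. Equivalently, $J$ is locally free, that is, $K$ is a
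subbundle. We then regard $\cH$ as the $K$-theory class $E_2-J$, so that
\begin{equation}\label{eq:K}
K=E_0+\cH-\E.
\end{equation}

Since $K$ is saturated in $\nu^*E_1$, it equals any subbundle that agrees with
it generically. Hence the closure of the rational section $\ker\sigma_1$ of
the Grassmann bundle of $E_1$ is a suitable blow up. For the same reason, any
further blow up of a suitable one is suitable, and its $K$ and $J$ are the
pullbacks of the old ones. Finitely many blow ups are dominated by a single
one, so we can choose $\nu$ suitable for several complexes at once.

\begin{definition}[{\cite[Section 3.1]{DG}}]\label{def:cycles}
For an $\E$-suitable $\nu$, set
\begin{align*}
\llb{\E,r}_k&:=\nu_*\big(s_k(\cH\otimes Q)\cap\Z_r(E_0\to K)\big),\\
\llbb{\E,r}&:=\nu_*\,\Z_r(E_2^*\to J^*).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:indep}
These classes depend neither on $\nu$ nor on the resolution $E_\bullet$.
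\end{lemma}
\begin{proof}
For $\nu$, pass to a common blow up and use Lemma \ref{lem:basic}(a) and the
projection formula.

For the resolution we argue as in Schanuel's lemma. Assume $X$ is affine. An
acyclic complex of vector bundles in degrees $[0,2]$ is then a direct sum of
complexes $\{G\xrightarrow{\op{id}}G\}$ in degrees $[0,1]$ and $[1,2]$. Adding
one of the first kind to $E_\bullet$ adds $G$ to $E_0$ and $K$. Adding one of
the second kind adds $G$ to $J$ and $E_2$. By Lemma \ref{lem:basic}(d),
neither operation changes the classes.

Now let $E_\bullet\to E'_\bullet$ be a quasi-isomorphism. Let $C_\bullet$ be
the sum of the complexes $\{E_i'\xrightarrow{\op{id}}E_i'\}$ in degrees
$[i,i+1]$ for $i=0,1$. The natural map
$E_\bullet\oplus C_\bullet\to E'_\bullet$ is a surjective quasi-isomorphism.
Its kernel $C'_\bullet$ is an acyclic complex of vector bundles. So
$C'_\bullet$ is contractible and splits off, giving
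$E_\bullet\oplus C_\bullet\cong E'_\bullet\oplus C'_\bullet$.
\end{proof}

Suppose that $\nu$ is suitable for both $\E$ and $\hE$. Let
$I\subset\nu^*E_1$ be the annihilator of the subbundle
$\ker(\nu^*\sigma_0^*)$. It contains the image of $\nu^*\sigma_0$ and agrees
with it generically. So we have subbundles
\begin{equation}\label{eq:T}
I\subset K\subset\nu^*E_1,\qquad T:=K/I,\qquad \rk T=\h^1.
\end{equation}
Replacing $\E$ by $\hE$ replaces this flag by its annihilator. Thus it
replaces
\begin{equation}\label{eq:swap}
(E_0,I,T,J,E_2)\qquad\text{by}\qquad(E_2^*,J^*,T^*,I^*,E_0^*).
\end{equation}

\subsection{Comparison theorems}
\begin{proof}[Proof of Theorem \ref{thm:comp}]
The closed immersion and the isomorphisms come from the long exact cohomology
sequences of the triangle and of its dual. For the formulas in (1)--(3) assume
$X$ is affine. Represent $\E\to\sff G$ by a chain map, and $\F$ by its shifted
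cone.

(1) Here $\F\simeq\{E_0\to E_1\oplus G\to E_2\}$, and the second map is zero
on $G$. So $K_\F=K_\E\oplus G$, while $J\to E_2$ is the same for both
complexes. Apply Lemma \ref{lem:basic}(b).

(2) Here $\F\simeq\{E_0\xrightarrow{\sigma_0}E_1\to E_2\oplus G\}$. On a blow
up suitable for both complexes, $K_\F$ is a subbundle of $K_\E$. With
$A:=K_\E/K_\F$, Lemma \ref{lem:basic}(c) gives
\begin{equation}\label{eq:A}
\llb{\E,r}=\nu_*\big(\ct(A\otimes Q)\cap\Z_r(E_0\to K_\F)\big).
\end{equation}
By \eqref{eq:K}, $A=G-\cH_\F+\cH_\E$. By hypothesis $\cH_\E$ is zero over a
neighborhood of $\D_r(\E)$. There we have
$\ct(A\otimes Q)=\sum_ic_{n-i}(G\otimes Q)\,s_i(\cH_\F\otimes Q)$.

(3) The map $E_2\to G$ is onto, because $\sh^3(\F)=0$. Hence
$\F\simeq\{E_0\to E_1\to\ker(E_2\to G)\}$, and $E_0\to K$ is the same for both
complexes.

(4) By \eqref{eq:swap}, $\llbb{\nu^*\hE,r}=\Z_r(E_0\to I)$. Apply Lemma
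\ref{lem:basic}(c) to $I\subset K$.
\end{proof}

\begin{remark}\label{rem:misprint}
In \cite[Theorem 1.1(2)]{DG} the rank $\h^2_\E$ is printed in place of the
sheaf $\sh^2(\E)$. Vanishing of the rank is not enough. For a point
$o\in X=\prj^1$, take $\F=\cO\oplus\cO_o[-2]$, $\E=\F\oplus\cO[-1]$ and $r=1$.
The left side of (2) is $0$, and the right side is $s_1(\cO_o)\cap[X]=-[o]$.
Formula \eqref{eq:A} holds with no hypothesis on $\sh^2(\E)$.
\end{remark}

\subsection{Thom-Porteous formula}\label{sec:TP}
\begin{proof}[Proof of Theorem \ref{thm:TP}]
Assume $X$ is affine, and choose $\psi\colon E_0\to B$ such that $\psi^*$
lifts the surjection $B^*\to\op{coker}\sigma_0^*$. The map
$(\sigma_0,-\psi)\colon E_0\to E_1\oplus B$ has surjective dual, so its
cokernel $E_1'$ is a vector bundle. Since
$0\to E_0\to E_1\oplus B\to E_1'\to0$ is exact, $\psi$ extends to a
quasi-isomorphism
$$\{E_0\to E_1\to E_2\}\longrightarrow\{B\to E_1'\to E_2\}.$$
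By Lemma \ref{lem:indep} we may therefore assume that $E_0=B$ and that $\iota$
is the inclusion of the zero scheme. The formula is now Lemma
\ref{lem:basic}(a) together with \eqref{eq:K}.
\end{proof}

\subsection{Wall-crossing and duality}
The following identity trades the Segre class in Definition \ref{def:cycles}
for a power of $z$. Let $N$ be a scheme over an $\E$-suitable blow up $Y$, and
let $Q$ be a line bundle on $N$. Let $q\colon N\times_Y\prj(E_2^*)\to N$ be
the projection, with $\hat Q=\cO(1)$ and $z=c_1(Q\otimes\hat Q)$. Lemma
\ref{lem:push} with $(V,W,L)=(E_2^*,J^*,Q)$ says that
\begin{equation}\label{eq:key}
q_*\big(z^{m-1}\,\ct(J^*\otimes\hat Q)\cap q^*\alpha\big)
=(-1)^{m-\h^2}s_{m-\h^2}(\cH\otimes Q)\cap\alpha
\end{equation}
for all $m\ge1$ and $\alpha\in A_*(N)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\nu\colon Y\to X$ suitable for $\E$ and $\hE$. Formula \eqref{eq:main}
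for $\nu^*\E$ pushes forward to the formula for $\E$, so we may assume $Y=X$.
Put $t:=\rk T$, so that $\sff e=\h^0-t+\h^2$.

The maps $E_0\to I$ and $E_2^*\to J^*$ give a section of
$(I\otimes Q)\oplus(J^*\otimes\hat Q)$ on $\prj(E_0)\times_X\prj(E_2^*)$, with
zero scheme $Z$. Let $\zeta\in A_{d+\h^0+\h^2-2}(Z)$ be its localized top
Chern class. On the ambient space $\zeta$ becomes
$\ct(I\otimes Q)\,\ct(J^*\otimes\hat Q)$. Define
$$\tau(u):=\sum_{n=0}^tc_{t-n}(T)\,u^n,$$
so that $\tau(x)=\ct(T\otimes Q)$ and
$\tau(-y)=(-1)^t\ct(T^*\otimes\hat Q)$. Its divided difference
$$\partial\tau:=\sum_{i,j\ge1}c_{t+1-i-j}(T)\,x^{i-1}(-y)^{j-1}$$
satisfies $z\,\partial\tau=\tau(x)-\tau(-y)$. We prove \eqref{eq:main} for
$$\Gamma:=(-1)^{\h^2}\,\partial\tau\cap\zeta\ \in A_{d+\sff e-1}(Z).$$

\smallskip\noindent\emph{Case $\ell>0$.}
Apply \eqref{eq:key} with $N=\prj(E_0)$, $m=\ell$ and
$$\alpha=\tau(x)\,\ct(I\otimes Q)\cap[N]=\ct(K\otimes Q)\cap[N].$$
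Pushing down to $X$ gives
$$\rho_*\big(z^{\ell-1}\tau(x)\cap\zeta\big)
=(-1)^{\ell-\h^2}\,p_*\llb{\E,1}_{\ell-\h^2}.$$
By \eqref{eq:swap}, the same formula for $\hE$ reads
$$\rho_*\big(z^{\ell-1}\tau(-y)\cap\zeta\big)
=(-1)^{\ell-\h^0+t}\,\hat p_*\llb{\hE,1}_{\ell-\h^0}.$$
Subtract, and multiply by $(-1)^{\ell-\h^2}$. The result is \eqref{eq:main}.

\smallskip\noindent\emph{Case $\ell=0$.}
Since $-\E=T-(E_0-I)-\cH$, the Whitney formula gives
$c_{1-\sff e}(-\E)\cap[X]=\sum_{i,j\ge0}a_{ij}$, where
$$a_{ij}:=c_{t+1-i-j}(T)\,s_{i-\h^0}(E_0-I)\,s_{j-\h^2}(\cH)\cap[X].$$
Note that $a_{00}=0$, because $c_{t+1}(T)=0$. We claim that
\begin{gather*}
\sum_{i\ge0}a_{i0}=p_*\llb{\E,1}_{-\h^2},\qquad
\sum_{j\ge0}a_{0j}=-(-1)^{\sff e}\,\hat p_*\llb{\hE,1}_{-\h^0},\\
\sum_{i,j\ge1}a_{ij}=-\rho_*\Gamma.
\end{gather*}
In the first equality both sides vanish if $\h^2>0$. If $\h^2=0$, both equal
$s_{1-\sff e}(E_0-K)\cap[X]$, by Lemma \ref{lem:push} with $m=1$. The second
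equality is the first one for $\hE$, since \eqref{eq:swap} turns $a_{ij}$ into
$(-1)^{1-\sff e}a_{ji}$. For the third, apply Lemma \ref{lem:push} with $L$
trivial to each of the two projective bundles. For $i,j\ge1$ this gives
$$\rho_*\big(x^{i-1}(-y)^{j-1}\cap\zeta\big)
=-(-1)^{\h^2}s_{i-\h^0}(E_0-I)\,s_{j-\h^2}(\cH)\cap[X].$$
The sum of the three equalities is \eqref{eq:main}.

\smallskip
We return to the original $X$ and deduce (1) and (2).

In (1) we have $Z=\emptyset$, so $\Gamma=0$. If $\h^2>0$, then
$\D_1(\hE)=\op{Supp}\sh^2(\E)=X$, so $\tD_1(\E)$ is empty. Hence
$\llb{\E,1}_{-\h^2}=\llb{\E,1}$ whatever the value of $\h^2$, and likewise for
$\hE$. Now take $\ell=0$ in \eqref{eq:main}.

In (2), the map $\sh^2(v)\colon\cO^{\oplus\ell}\to p^*\sh^2(\E)\otimes Q$ is
onto. On $Z$ the line bundle $\hat Q$ is a quotient of the pullback of
$\sh^2(\E)$. So $Q\otimes\hat Q$ is generated by $\ell$ sections on $Z$. They
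form a nowhere vanishing section of $(Q\otimes\hat Q)^{\oplus\ell}$. Thus
$z^\ell$ acts as zero on $A_*(Z)$, and the right side of \eqref{eq:main}
vanishes.
\end{proof}

\section{Nested Hilbert schemes of surfaces}\label{sec:hilb}

We use the notation of Section \ref{sec:introhilb}, and take three facts from
the construction of the cycles on $M$.
\begin{enumerate}[(i)]
\item There is an isomorphism $M\cong\tD_1(\E)$ over $X$, under which the
universal divisor $\cD\subset S\times M$ satisfies
$\cO(\cD)\cong\cP_\beta\otimes Q$ \cite[Section 4]{GT}.
\item The cycle $[M]^{\vir}$ comes from a perfect obstruction theory whose
virtual tangent bundle has the $K$-theory class
$$T^{\vir}=\RHom_\pi(\cI_1,\cI_2(\cD))
-\sum_{i=1}^2\RHom_\pi(\cI_i,\cI_i)+R\pi_*\cO;$$
see \cite[Section 2]{GSY} and \cite[Theorem 4]{GT}.
\item If $\E$ is represented by a 2-term complex $\{V\to W\}$ in degrees
$[0,1]$ on a neighborhood of $\D_1(\E)$, then the reduced cycle is
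$[M]^{\red}=\Z_1(V\to W)$ \cite[Proposition 1, Theorem 3]{GT}.
\end{enumerate}
By Serre duality,
$\hE\cong\RHom_\pi(\cI_2,\cI_1\otimes\omega_S\otimes\cP_\beta^*)$. So these
facts also apply to $\hat M\cong\tD_1(\hE)$, with the Poincar\'e bundle
$\omega_S\otimes\cP_\beta^*$. Since
$T_{S^{[n_i]}}=R\pi_*\cO-\RHom_\pi(\cI_i,\cI_i)$, and $\Pic_\beta(S)$ has
trivial tangent bundle of rank $h^1(\cO_S)$, we can rewrite (ii) as
\begin{equation}\label{eq:Tvir}
T^{\vir}=T_X+\E\otimes Q-\cO^{\oplus(1+p_g)}.
\end{equation}

The only further geometric input is that a point of $Z=M\times_X\hat M$ gives
two effective divisors whose sum is canonical.

\begin{lemma}\label{lem:can}
The line bundle $Q\otimes\hat Q$ on $Z$ is generated by $p_g$ sections. In
particular, $Z=\emptyset$ if $p_g=0$.
\end{lemma}
\begin{proof}
By (i), the sum of the two universal divisors on $S\times Z$ is cut out by a
section of $\omega_S\boxtimes(Q\otimes\hat Q)$. This section is an element of
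$H^0(\omega_S)\otimes H^0(Z,Q\otimes\hat Q)$. It is nonzero on every fiber of
$S\times Z\to Z$, so its $p_g$ components have no common zero.
\end{proof}

\subsection{Recovering the virtual cycle}
\begin{prop}\label{prop:vir}
$[M]^{\vir}=\llb{\E,1}_{p_g-\h^2}$.
\end{prop}
\begin{proof}
For a closed embedding of $M$ in a nonsingular variety $P$, Siebert's formula
\cite[Theorem 4.6]{Si} states that $[M]^{\vir}$ is the part of
$c(T_P-T^{\vir})\cap s(M,P)$ of dimension $n:=\rk T^{\vir}$. Take
$P=\prj(E_0)$ and an $\E$-suitable $\nu\colon Y\to X$. By \eqref{eq:Tvir},
$$T_P-T^{\vir}=(E_1-E_2)\otimes Q+\cO^{\oplus p_g},\qquad
n=d+\sff e-1-p_g.$$
On $Y$ we have $E_1-E_2=K-\cH$. Also $s(M,P)=\nu_*s(M_Y,P_Y)$ by
\cite[Proposition 4.2]{Fu}. Let $\gamma_k$ be the part of
$\gamma:=c(K\otimes Q)\cap s(M_Y,P_Y)$ of dimension $n+k$. Then
\begin{equation}\label{eq:sum}
[M]^{\vir}=\nu_*\sum_k s_k(\cH\otimes Q)\cap\gamma_k.
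\end{equation}

Put $k_0:=p_g-\h^2$, so that $n+k_0=\dim P_Y-\rk K$. By
\cite[Proposition 6.1(a)]{Fu}, $\gamma_{k_0}=\Z_1(E_0\to K)$. So the term
$k=k_0$ of \eqref{eq:sum} is $\llb{\E,1}_{k_0}$. We show that the other terms
vanish.

Let $C\subset K\otimes Q$ be the normal cone of $M_Y$ in $P_Y$. By the
definition of the Segre class, $\gamma$ is the pushforward of
$c(R)\cap[\prj(C\oplus\cO)]$, where $R:=((K\otimes Q)\oplus\cO)/\cO(-1)$. Here
$\rk R=\rk K$, and $\prj(C\oplus\cO)$ has pure dimension $\dim P_Y$. Hence
$\gamma_k=0$ for $k<k_0$.

For $k>k_0$, apply \eqref{eq:key} with $N=M_Y$, $\alpha=\gamma_k$ and
$m=k+\h^2>p_g$. The bundle $J^*\otimes\hat Q$ has a section with zero scheme
$Z_Y$, so $\ct(J^*\otimes\hat Q)\cap q^*\gamma_k$ comes from $A_*(Z_Y)$. By
Lemma \ref{lem:can}, $z^{m-1}$ kills this group. Therefore
$s_k(\cH\otimes Q)\cap\gamma_k=0$.
\end{proof}

\subsection{Wall-crossing and duality}
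\begin{proof}[Proof of Theorem \ref{thm:hilb}]
The first claim is Proposition \ref{prop:vir}, which applies equally to
$\hat M$.

(1) The hypothesis says that $Z=\emptyset$, so it is symmetric in $\E$ and
$\hE$. A point of $Z$ would give an effective $L\in\Pic_\beta(S)$ with
$\omega_S\otimes L^*$ effective, and hence with $H^2(L)\ne0$. This proves the
sufficient condition.

Let $U\supset\D_1(\E)$ be the open set on which $\sigma_1$ is onto. Over $U$,
the graph closure of Section \ref{sec:def} is an isomorphism, $\cH=0$, and
$\E\simeq\{E_0\to K\}$. So $\llb{\E,1}=[M]^{\red}$ by (iii), and
$\llb{\E,1}_k=0$ for $k\ne0$. The same holds for $\hE$. Now apply Theorem
\ref{thm:main}(1).

(2) Here $Z=\emptyset$ by Lemma \ref{lem:can}. As in the proof of Theorem
\ref{thm:main}(1), this gives $[M]^{\vir}=\llb{\E,1}_{-\h^2}=\llb{\E,1}$, and
likewise for $\hat M$.

(3) Take $\ell=p_g$ in \eqref{eq:main}. The right side vanishes by Lemma
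\ref{lem:can}.
\end{proof}

The following formula was conjectured in \cite{DKO}, where it was left open
for minimal surfaces of general type. It was proven in \cite{CK}, and again by
a direct computation in \cite[Section 5]{DG}.

\begin{corollary}
If $p_g>0$, then $\deg\,[S^{[0,0]}_{K_S}]^{\vir}=(-1)^{\chi(\cO_S)}$.
\end{corollary}
\begin{proof}
Take $\beta=K_S$ and $n_1=n_2=0$ in Theorem \ref{thm:hilb}(3). Then
$\sff e=\chi(\cO_S)$. The scheme $\hat M$ parametrizes the empty divisor, so
it is a reduced point, and its virtual dimension is $0$.
\end{proof}

\begin{thebibliography}{CMMP}
\bibitem[CK]{CK} H.-L. Chang and Y.-H. Kiem, \emph{Poincar\'e invariants are
Seiberg-Witten invariants}, Geom. Topol. 17 (2013), 1149--1163.
\bibitem[CMMP]{CMMP} A. Cobos Rabano, E. Mann, C. Manolache and R. Picciotto,
\emph{Higher genus reduced Gromov-Witten invariants via desingularizations of
sheaves}, arXiv:2310.06727.
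\bibitem[DG]{DG} E. Dominguez and A. Gholampour, \emph{Virtual cycles of 3-term
complexes and the Hilbert schemes of surfaces}, arXiv:2606.29542.
\bibitem[DKO]{DKO} M. D\"urr, A. Kabanov and Ch. Okonek, \emph{Poincar\'e
invariants}, Topology 46 (2007), 225--294.
\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[GSY]{GSY} A. Gholampour, A. Sheshmani and S.-T. Yau, \emph{Nested
Hilbert schemes on surfaces: virtual fundamental class}, Adv. Math. 365 (2020),
107046.
\bibitem[GT]{GT} A. Gholampour and R. P. Thomas, \emph{Degeneracy loci, virtual
cycles and nested Hilbert schemes II}, Compos. Math. 156 (2020), 1623--1663.
\bibitem[HL]{HL} Y. Hu and J. Li, \emph{Derived resolution property for stacks,
Euler classes and applications}, arXiv:1009.5109.
\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Une suite exacte de Mayer-Vietoris en
$K$-th\'eorie alg\'ebrique}, in: Algebraic $K$-theory I, Lecture Notes in Math.
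341, Springer, 1973, 293--316.
\bibitem[Kr]{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math.
138 (1999), 495--536.
\bibitem[Si]{Si} B. Siebert, \emph{Virtual fundamental classes, global normal
cones and Fulton's canonical classes}, in: Frobenius manifolds, Aspects Math.
E36, Vieweg, 2004, 341--358.
\bibitem[Wi]{Wi} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res.
Lett. 1 (1994), 769--796.
\end{thebibliography}
\end{document}
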